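\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{A Basis Theorem for Baxter Algebras\\ and Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We prove that, in characteristic zero, every system of nonlinear Volterra
integral equations in finitely many unknown power series is equivalent to a
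finite subsystem. It follows that a finitely generated free Baxter algebra,
of any weight, satisfies the ascending chain condition on the ideals defined
by power series solutions, and that each such ideal is a finite intersection
of primes. This is the counterpart for integration of the basis theorem of
Ritt and Raudenbush.

The theorem of Ritt and Raudenbush~\cite{Ra,Ri} says that radical
differential ideals in finitely many unknowns satisfy the ascending chain
condition. It reduces any system of algebraic differential equations to a
finite one and splits its solutions into finitely many irreducible
components. Much of differential algebra rests on it~\cite{Ko}. There is a
parallel theorem for difference equations~\cite{RR}, recently strengthened by
Li and Wang~\cite{LW}.

On the side of integration, Baxter~\cite{Ba} and Rota~\cite{Ro} introduced
algebras with a linear operator satisfying
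\begin{equation}
P(x)P(y)=P(xP(y))+P(yP(x))+\lambda P(xy),
\label{eq:bax}
\end{equation}
which for $\lambda=0$ is integration by parts. Rota and Cartier~\cite{Ca}
described free objects on a set, and Guo and Keigher~\cite{GK} constructed the
free Baxter algebra on any commutative algebra from mixable shuffles. Their
declared aim was a theory dual to that of Ritt and Kolchin, with the free
Baxter algebra in the place of the ring of differential polynomials. Later
work produced free integro-differential algebras~\cite{GRR}, normal forms for
Volterra equations~\cite{GGL}, and a Zariski topology on paths~\cite{Pr}.
Chain conditions in free Baxter algebras were examined by Guo~\cite{Gu}, and
they fail in general. We know of no earlier basis theorem for nonlinear
integral equations.

Such a theorem does not follow by differentiating. A polynomial integral
equation can be traded for a differential equation with initial conditions,
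but initial conditions have no finite basis, as the system
$y^{(k)}(0)=0$, $k\geq 0$, shows. Moreover a single integral equation can have
solutions which agree to arbitrarily high order. If $c$ is an unknown
constant, then $ty=c\int_0^t y$ has the solutions $y=t^{c-1}$ for
$c=1,2,\ldots$. The difficulty is to treat all singular solutions of this kind
at once.

What we obtain is more precise than an equality of solution sets. Let $K$ be a
field of characteristic zero. Let $\Sigma$ be any set of expressions built
from unknowns $y_1,\ldots,y_n$ and elements of $K[[t]]$ by ring operations,
the operator $t\,d/dt$, and integrals $\int_0^t k(t,x)f(x)\,dx$ with arbitrary
kernels $k\in K[[t,x]]$. We show that there is a finite subset
$\Sigma_0\subseteq\Sigma$ such that
\[
\min_{F\in\Sigma_0}\ord F(y)=\min_{F\in\Sigma}\ord F(y)
\qquad\text{for all } y\in K[[t]]^n,
\]
where $\ord$ is the order of vanishing at $t=0$. Thus one finite subsystem
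serves for the exact solutions and for the solutions modulo every power of
$t$. Formal nonlinearities and substitutions tangent to the identity are also
allowed, and there is a version for $q$-integrals which covers the nonzero
weights. All of these are cases of one statement, Theorem~\ref{thm:main},
about Volterra series with rational symbols. The proof gives no bound for the
size of $\Sigma_0$.

The argument takes place in an ultrapower of $K[[t]]$, a device used for
approximation theorems in~\cite{BDLD,DL}. We adjoin its elements one at a
time, following Kaplansky's analysis of immediate extensions of valued
fields~\cite{Ka}. The use of a dominant degree, and its reduction to one by
taking derivatives, come from that analysis and from its differential and
difference versions~\cite{ADH,Rid,Sc}. The representation of multilinear
operators by symbols goes back to Gelfand and Dikii~\cite{GD}. What we add is
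a class of infinite series which contains the integral operators and admits
division, and the property of this class (Definition~\ref{def:full}) that
survives each adjunction. The Ritt--Raudenbush theorem is not used.

Volterra series are defined in section~\ref{sec:def}, and uniform families of
them are studied in section~\ref{sec:unif}. The basis theorem is proved in
section~\ref{sec:main}. In section~\ref{sec:app} we apply it to free Baxter
algebras, to integral equations with general kernels and to formal
diffeomorphisms, and we relate it to the classical theorem. The examples in
section~\ref{sec:ex} show that it fails for abstract prime Baxter ideals, for
smooth functions, for sequences, in the presence of $d/dt$, and in positive
characteristic.

\section{Definitions and first properties}
\label{sec:def}

Throughout, $K$ is a field of characteristic zero, $\NN=\{0,1,2,\ldots\}$,
$\NN_+=\NN\setminus\{0\}$ and $\fm=tK[[t]]$. We put $\ord 0=\infty$. Two cases
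are treated together.
\begin{enumerate}
\item In the {\bf additive case}, $\chi(n)=n$, $a\oplus b=a+b$ and
$D=t\,d/dt$.
\item In the {\bf multiplicative case}, $q\in K$ is nonzero and not a root of
unity, $\chi(n)=q^n$, $a\oplus b=ab$ and $(Df)(t)=f(qt)$.
\end{enumerate}
In both cases $\chi:\ZZ\to K$ is injective,
$\chi(i+j)=\chi(i)\oplus\chi(j)$ and $Dt^n=\chi(n)t^n$.

Let $S_k$ be the ring of fractions $f/g$, where $f,g\in K[s_1,\ldots,s_k]$ and
$g$ has no zero in $\chi(\NN_+)^k$. Its elements are called {\bf symbols}. For
$\varphi\in S_k$ and $f_i=\sum_n f_{i,n}t^n\in\fm$, define
\[
\varphi[f_1,\ldots,f_k]=\sum_{n_1,\ldots,n_k\geq 1}
\varphi(\chi(n_1),\ldots,\chi(n_k))\,
f_{1,n_1}\cdots f_{k,n_k}\,t^{n_1+\cdots+n_k}.
\]
We say that $f_i$ fills the $i$-th {\bf slot}, whose variable is $s_i$. For
$k=1$ we also write $\varphi(D)f_1$.

\begin{defn}
A {\bf Volterra series} in $X=(X_1,\ldots,X_p)$ is a formal sum
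\begin{equation}
F(X)=\sum_{\alpha\in\NN^p}\varphi_\alpha
[\underbrace{X_1,\ldots,X_1}_{\alpha_1},\ldots,
\underbrace{X_p,\ldots,X_p}_{\alpha_p}],
\label{eq:ser}
\end{equation}
where $\varphi_\alpha\in S_{|\alpha|}$ is symmetric in the variables of the
slots filled by each $X_i$. Its {\bf constant term} is $\varphi_0$.
\end{defn}

A term whose symbol is not symmetric is brought to this form by averaging.
Terms of degree $k$ take values in $t^kK[[t]]$, so $F$ defines a map
$\fm^p\to K[[t]]$. Ordinary power series in $X$ are the Volterra series with
constant symbols. If each $\psi_i$ has at least one slot, with variables
$s^{(i)}$, then $\varphi[\psi_1[\cdots],\ldots,\psi_k[\cdots]]$ has the symbol
\begin{equation}
\varphi\Big(\bigoplus s^{(1)},\ldots,\bigoplus s^{(k)}\Big)\,
\psi_1(s^{(1)})\cdots\psi_k(s^{(k)}).
\label{eq:sub}
\end{equation}
So Volterra series are closed under sums, products and substitution of series
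without constant term. They are also closed under infinite sums in which each
degree receives finitely many contributions. In the additive case,
\begin{equation}
\int_0^t f(x)\,dx=D^{-1}(tf),\qquad f\in K[[t]],
\label{eq:int}
\end{equation}
and $1/s$ is a symbol.

\begin{defn}
An {\bf operator} in the variables $V=(V_1,\ldots,V_h)$ is a formal sum
$\Phi=\sum_{j\geq0}t^j\Phi_j$, where the $\Phi_j$ are Volterra series in $V$.
Its {\bf order} $\ord\Phi$ is the least $j$ with $\Phi_j\neq0$.
\end{defn}

An operator is determined by the map $\fm^h\to K[[t]]$ which it defines.
Indeed, scaling and polarization recover its multilinear parts. Evaluating
these at powers of $t$ recovers the symbols, since a rational function which
vanishes on $\chi(\NN_+)^k$ is zero. We allow $h=0$, when an operator is an
element of $K[[t]]$. If $F(X,V)$ is a Volterra series and $e\in\fm^p$, then
$F(e,V)$ is an operator whose coefficient of $t^0$ is $F(0,V)$.

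From now on $U$ is a single distinguished variable, and $\Phi^{[k]}$ is the
part of $\Phi(U,V)$ of degree $k$ in $U$. For $a\in\fm$ and $n\in\NN_+$, put
\[
\Phi^a(U,V)=\Phi(a+U,V),\qquad
\partial_n\Phi=t^{-n}\frac{d}{d\xi}\Phi(U+\xi t^n,V)\Big|_{\xi=0}.
\]
We define $\partial_n$ with respect to each $V_i$ in the same way.

\begin{lemma}
\label{lem:calc}
Let $\Phi(U,V)$ be a nonzero operator.
\begin{enumerate}
\item $\ord(\Phi^a-\Phi)>\ord\Phi$.
\item For $\gamma\in\NN$, the operator $\Phi(t^\gamma U,V)^{[k]}$ is obtained
from $\Phi^{[k]}$ by multiplying by $t^{k\gamma}$ and replacing $s$ by
$\chi(\gamma)\oplus s$ in each $U$-slot. Its order is
$\ord\Phi^{[k]}+k\gamma$.
\item The symbols of $(\partial_n\Phi)^{[k-1]}$ are obtained from those of
$\Phi^{[k]}$ by multiplying by $k$ and setting the variable of one $U$-slot
equal to $\chi(n)$. Hence
$\ord(\partial_n\Phi)^{[k-1]}\geq\ord\Phi^{[k]}$. The same holds with $V_i$ in
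place of $U$, and all these derivatives commute with $\Phi\mapsto\Phi^a$.
\item Suppose that $V$ is empty and $\Phi_0^{[1]}=L(D)U$. If $f,g\in\fm$,
$\mu\geq 1$ and $f-g\equiv ct^\mu \pmod{t^{\mu+1}}$, then
\[
\Phi(f)-\Phi(g)\equiv cL(\chi(\mu))\,t^\mu \pmod{t^{\mu+1}}.
\]
In particular $\ord(\Phi(f)-\Phi(g))\geq\ord(f-g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Filling a slot with $a$ contributes a positive power of $t$.

2 and 3. These are read off from the definition of
$\varphi[f_1,\ldots,f_k]$. In part 2, an invertible change of variables takes
a nonzero symbol to a nonzero symbol.

4. We have $\Phi(f)-\Phi(g)=\sum_{k\geq1}(\Phi^g)^{[k]}(f-g)$. The terms with
$k\geq2$ have order at least $2\mu$, and $(\Phi^g)_0=\Phi_0$ by part 1.
\end{proof}

For $r\in\NN$, call a series or an operator {\bf $r$-reduced} if each of its
symbols is a polynomial of degree less than $r$ in the variable of each
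$U$-slot. For $r=\infty$ we impose no condition. The property is preserved by
the operations in parts 1--3 of the lemma, by removing a power of $t$, and by
giving values in $\fm$ to variables other than $U$.

\section{Uniform Volterra series}
\label{sec:unif}

A failure of the basis theorem would produce an infinite sequence of points,
which we shall regard as one point of an ultrapower. Here we introduce the
series that can be evaluated at such a point, and we show how to divide them.

\subsection{Ultrapowers}

Fix a nonprincipal ultrafilter $\omega$ on $\NN$. The phrase ``for almost all
$m$'' means for all $m$ in some member of $\omega$. Let
\[
\kappa=K^\NN/\omega,\qquad \Gamma=\ZZ^\NN/\omega,\qquad \fM=\fm^\NN/\omega.
\]
Then $\kappa$ is a field and $\Gamma$ is an ordered abelian group. A
{\bf generalized operator} is a sequence $(\Phi_{(m)})$ of operators in fixed
variables, modulo equality for almost all $m$. We define $\ord$, $\chi$,
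$t^\gamma$, $\Phi^{[k]}$, $\Phi^a$ and $\partial_n$ term by term. Orders now
lie in $\Gamma_{\geq0}\cup\{\infty\}$, while $k$ and $n$ remain ordinary
integers. Lemma~\ref{lem:calc} holds for generalized operators, with
$a,f,g\in\fM$, $c\in\kappa$ and $\gamma,\mu\in\Gamma$. A generalized operator
is $r$-reduced if almost all its terms are.

A {\bf base} consists of a finitely generated $K$-subalgebra
$C\subseteq\kappa$, a set $M\in\omega$, and $K$-algebra homomorphisms
$\pi_m:C\to K$ for $m\in M$, such that each $c\in C$ is the class of
$(\pi_m(c))$. Any finitely many elements of $\kappa$, with chosen representing
sequences, give a base. This is because the ideal of relations among them is
finitely generated, so that for almost all $m$ the $m$-th terms satisfy all
the relations. For the same reason we may {\bf enlarge} a base, by adjoining
finitely many elements to $C$ and shrinking $M$. Any two bases have a common
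enlargement.

Let $S_k(C,M)\subseteq\kappa(s_1,\ldots,s_k)$ be the ring of fractions $f/g$,
where $f,g\in C[s_1,\ldots,s_k]$ and $\pi_m(g)$ has no zero in
$\chi(\NN_+)^k$ for any $m\in M$. Each $\pi_m$ extends to a homomorphism
$S_k(C,M)\to S_k$. A base is {\bf adapted} to $\nu=(\nu_m)\in\Gamma_{>0}$ if
$\chi(\nu)\in C$, and $\nu_m>0$ and $\pi_m(\chi(\nu))=\chi(\nu_m)$ for all
$m\in M$. This can be arranged by enlarging. The substitution $s_i=\chi(\nu)$
then maps $S_k(C,M)$ to $S_{k-1}(C,M)$.

\begin{defn}
A {\bf uniform series} is a formal sum~(\ref{eq:ser}) all of whose symbols lie
in the rings $S_k(C,M)$ for a single base.
\end{defn}

A uniform series $F$ specializes to a Volterra series $F_{(m)}$ for each
$m\in M$. By~(\ref{eq:sub}), uniform series have the closure properties listed
in section~\ref{sec:def}, provided that the terms of an infinite sum are
defined over one base. These operations, and the derivatives $\partial_n$,
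commute with specialization. For a uniform series $F(X,V)$ and $e\in\fM^p$,
let $F(e,V)$ be the generalized operator $(F_{(m)}(e_m,V))$.

\begin{lemma}
\label{lem:zero}
We have $\ord F(e,V)=0$ if and only if the uniform series $F(0,V)$ is nonzero.
In that case, for any one of the variables, there is a $k\in\NN$ such that the
part of $F(e,V)$ of degree $k$ in that variable has order $0$.
\end{lemma}

\begin{proof}
The coefficient of $t^0$ in $F_{(m)}(e_m,V)$ is $F_{(m)}(0,V)$. A zero symbol
specializes to zero for all $m\in M$, and a nonzero symbol specializes to a
nonzero one for almost all $m$.
\end{proof}

\subsection{Factorization and division}

For nonzero $L\in S_1(C,M)$, let $\rho(L)$ be the number of zeros of $L$ in
$\chi(\Gamma_{>0})$, counted with multiplicity. It is finite because $L$ is a
rational function over $\kappa$.

\begin{lemma}
\label{lem:fac}
Let $\chi(\nu_1),\ldots,\chi(\nu_r)$ be these zeros, and put
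$L^+=\prod_i(s-\chi(\nu_i))$. Over an enlarged base, $L=L^+L^-$ with $L^-$ a
unit of $S_1(C,M)$.
\end{lemma}

\begin{proof}
Write $L=f/g$ as in the definition of $S_1(C,M)$. Then $g$ has no zero in
$\chi(\Gamma_{>0})$, and $f=L^+h$ for some $h\in\kappa[s]$ with no zero there.
Enlarge the base to contain the coefficients of $h$ and the $\chi(\nu_i)$. For
almost all $m$ the polynomial $\pi_m(h)$ has no zero in $\chi(\NN_+)$, since
otherwise a choice of zeros would give a zero of $h$ in $\chi(\Gamma_{>0})$.
Shrink $M$ accordingly and take $L^-=h/g$.
\end{proof}

\begin{lemma}
\label{lem:div}
Let $\nu_1,\ldots,\nu_r\in\Gamma_{>0}$ and $L^+=\prod_i(s-\chi(\nu_i))$. Let
$F(X,U,V)$ and $G(X,U)$ be uniform series with $G(0,U)=0$. There is an
$r$-reduced uniform series $\bar F(X,U,V)$ such that
\[
F(e,u,V)=\bar F(e,u,V)
\]
for all $e\in\fM^p$ and $u\in\fM$ with $L^+(D)u=G(e,u)$.
\end{lemma}

\begin{proof}
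Work over one base, adapted to all the $\nu_i$. Let
$\varphi=f/g\in S_k(C,M)$ and $c=\chi(\nu_i)$, and write
$s'=(s_2,\ldots,s_k)$. The polynomial
$f(s_1,s')g(c,s')-f(c,s')g(s_1,s')$ is divisible by $s_1-c$. Hence
\[
\varphi(s_1,s')-\varphi(c,s')\in(s_1-c)\,S_k(C,M).
\]
Use this $r$ times in each $U$-slot in turn. Each symbol of $F$ becomes
\[
\varphi=\bar\varphi+\sum_j L^+(s_j)\psi_j,
\]
where $j$ runs over the $U$-slots and $\bar\varphi$ is a polynomial of degree
less than $r$ in each of these $s_j$. The $\bar\varphi$ define an $r$-reduced
series $R^0$.

The term with symbol $L^+(s_j)\psi_j$ is the term with symbol $\psi_j$ and
with $L^+(D)U$ in slot $j$. Fill that slot with $G(X,U)$ instead. Since
$G(0,U)=0$, this raises the degree in $X$ and does not lower the total degree.
So the new terms add up to a uniform series $F^1$ over the same base. For each
$m\in M$, the specializations of $F$ and $R^0+F^1$ agree at every solution of
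the specialized equation.

Apply the same procedure to $F^1$, obtaining $R^1$ and $F^2$, and so on. All
terms of $R^j$ and $F^j$ have degree at least $j$ in $X$. Thus
$\bar F=\sum_jR^j$ is an $r$-reduced uniform series. Also
$F^j_{(m)}(e_m,u_m,V)$ has order at least $j$ for every $m\in M$, so the
remainder disappears in the limit.
\end{proof}

\section{The basis theorem}
\label{sec:main}

A {\bf Volterra series with parameters} $z=(z_1,\ldots,z_h)$ is a
sum~(\ref{eq:ser}) with symbols in the polynomial rings $S_k[z]$. It has a
value $F(c;e)\in K[[t]]$ at each $c\in K^h$ and $e\in\fm^p$.

\begin{theorem}
\label{thm:main}
Let $\Sigma$ be any set of Volterra series in $X_1,\ldots,X_p$ with parameters
$z_1,\ldots,z_h$. There is a finite subset $\Sigma_0\subseteq\Sigma$ such that
\[
\min_{F\in\Sigma_0}\ord F(c;e)=\min_{F\in\Sigma}\ord F(c;e)
\]
for all $c\in K^h$ and $e\in\fm^p$.
\end{theorem}

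The proof occupies this section. We first reduce the theorem to a statement
about dividing generalized operators by powers of $t$.

\subsection{Full sets}

For $E\subseteq\fM$, let $\calo_E(V)$ be the set of generalized operators
$F(e,V)$, where $F$ is a uniform series and $e$ is a finite tuple from $E$.

\begin{defn}
\label{def:full}
A subset $E\subseteq\fM$ is {\bf full} if the following hold.
\begin{enumerate}
\item[(a)] $t^\gamma\in E$ for all $\gamma\in\Gamma_{>0}$.
\item[(b)] $F(e)\in E$ for every uniform series $F$ without constant term and
every tuple $e$ from $E$.
\item[(c)] For every finite tuple $V$ of variables and every nonzero
$\Phi\in\calo_E(V)$, we have $t^{-\ord\Phi}\Phi\in\calo_E(V)$.
\end{enumerate}
\end{defn}

By (b), a full set is a $\kappa$-vector space closed under multiplication.
Suppose that $E$ is full and that $\Phi\in\calo_E(U,V)$ is nonzero. By (c) and
Lemma~\ref{lem:zero}, some $k\in\NN$ satisfies $\ord\Phi^{[k]}=\ord\Phi$. The
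least such $k$ is the {\bf dominant degree} $d(\Phi)$. The important point is
that it is an ordinary integer.

\begin{prop}
\label{prop:full}
The set $\fM$ is full.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Proposition~\ref{prop:full}]
Suppose that no finite subset will do. Then we can choose successively
$G_m\in\Sigma$, $c_m\in K^h$ and $e_m\in\fm^p$, for $m\in\NN$, such that
\begin{equation}
\ord G_m(c_m;e_m)<\ord G_i(c_m;e_m)\qquad\text{for all } i<m.
\label{eq:bad}
\end{equation}
Let $c\in\kappa^h$ and $e\in\fM^p$ be the classes of these sequences. Over a
base with $\pi_m(c)=c_m$, the sum
\[
H(X,U)=\sum_{i\geq0}G_i(c;X)\,U^i
\]
is a uniform series. The $m$-th term of $H(e,U)$ has order
$\min_i\ord G_i(c_m;e_m)$, which is finite for $m\geq1$. Let $i$ be the
dominant degree of $H(e,U)$. Then
$\ord G_i(c_m;e_m)\leq\ord G_m(c_m;e_m)$ for almost all $m$, and hence for some
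$m>i$. This contradicts~(\ref{eq:bad}).
\end{proof}

To prove the proposition we exhibit one full set, and then show that every
full set other than $\fM$ can be enlarged. We use Dickson's lemma: a subset of
$\NN^p$ has finitely many minimal elements for the componentwise order.

\begin{lemma}
\label{lem:start}
Let $E_0$ be the set of all $F(t^{\gamma_1},\ldots,t^{\gamma_p})$, where $F$
is a uniform series without constant term and $\gamma_j\in\Gamma_{>0}$. Then
$E_0$ is full.
\end{lemma}

\begin{proof}
Conditions (a) and (b) are clear. Every $\Phi\in\calo_{E_0}(V)$ has the form
$F(t^{\gamma_1},\ldots,t^{\gamma_p},V)$. Choose a base for $F$ which is adapted
to the $\gamma_j$. The integer linear relations among the $\gamma_j$ form a
finitely generated group, so we may assume that all of them hold among the
$\gamma_{j,m}$ for every $m\in M$.

Take the part of $F$ of multidegree $\alpha$ in $X$, and set the variable of
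each $X_j$-slot equal to $\chi(\gamma_j)$. This gives a uniform series
$F_\alpha(V)$. Write $\alpha\cdot\gamma=\sum_j\alpha_j\gamma_j$. For
$\mu\in\Gamma$, the $\alpha$ with $\alpha\cdot\gamma=\mu$ are pairwise
incomparable, and hence finite in number. Let $G_\mu$ be the sum of the
corresponding $F_\alpha$, and let $T=\{\mu\mid G_\mu\neq0\}$. Then
\[
\Phi=\sum_{\mu\in T}t^\mu G_\mu(V),
\]
in the sense that this identity holds after specialization at every $m\in M$.

Suppose that $\Phi\neq0$, so that $T$ is nonempty. Let
$\alpha^1,\ldots,\alpha^l$ be the minimal elements of
$\{\alpha\mid\alpha\cdot\gamma\in T\}$, and let $w$ be the least of the
$\alpha^i\cdot\gamma$. Each $x_i=t^{\alpha^i\cdot\gamma-w}$ is either $1$ or an
element of $E_0$. For each $\mu\in T$ choose one expression
$\mu=\alpha^i\cdot\gamma+\beta\cdot\gamma$ with $\beta\in\NN^p$. Then
\[
t^{-w}\Phi=\sum_{\mu\in T}x_i\,
(t^{\gamma_1})^{\beta_1}\cdots(t^{\gamma_p})^{\beta_p}\,G_\mu(V).
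\]
Each pair $(i,\beta)$ occurs at most once. So the right side is the value of a
uniform series at the $t^{\gamma_j}$ and those $x_i$ which differ from $1$.
Replacing these arguments by $0$ leaves exactly the term $G_w\neq0$. By
Lemma~\ref{lem:zero}, $w=\ord\Phi$, and (c) follows.
\end{proof}

\subsection{Approximate equations}

In this subsection $E$ is a full set and $u\in\fM\setminus E$. Put
\[
\Delta(u)=\{\gamma\in\Gamma\mid 0\leq\gamma<\ord(u-a)
\text{ for some } a\in E\}.
\]
This is an initial segment of $\Gamma_{\geq0}$. It contains $\mu=\ord(u-a)$
for every $a\in E$, since adding the leading term $ct^\mu$ of $u-a$ to $a$
gives a better approximation in $E$. In particular it has positive elements.
We say that a value is {\bf beyond} $\Delta(u)$ if it exceeds every element of
$\Delta(u)$. This includes the value $\infty$.

A {\bf ball} of $u$ is a pair $b=(a,\gamma)$ with $a\in E$ and
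$0\leq\gamma<\ord(u-a)$. For $\Phi\in\calo_E(U,V)$, put
\[
u_b=t^{-\gamma}(u-a),\qquad \Phi_b(U,V)=\Phi(a+t^\gamma U,V).
\]
Then $u_b\in\fM\setminus E$, $\Phi_b\in\calo_E(U,V)$ and
$\Phi_b(u_b,V)=\Phi(u,V)$. We call $u_b$ a {\bf magnification} of $u$. The
ball $(0,0)$ gives $u$ itself. We need two facts.
\begin{enumerate}
\item[(i)] If $b'=(a',\gamma')$ is a ball of $u_b$, then
$b''=(a+t^\gamma a',\gamma+\gamma')$ is a ball of $u$, with
$u_{b''}=(u_b)_{b'}$ and $\Phi_{b''}=(\Phi_b)_{b'}$. In particular
$\gamma+\Delta(u_b)\subseteq\Delta(u)$.
\item[(ii)] If $b=(a,\gamma)$ and $b'=(a',\gamma')$ are balls of $u$ with
$\gamma\leq\gamma'$, then
\[
u_b=a''+t^{\gamma'-\gamma}u_{b'},\qquad\text{where }
a''=t^{-\gamma}(a'-a)\in E.
\]
\end{enumerate}
The first is immediate. For the second, suppose that $a'\neq a$. Condition (c)
with $V$ empty gives $a'-a=t^wF(e)$, where $w=\ord(a'-a)>\gamma$. So
$a''=t^{w-\gamma}F(e)\in E$ by (a) and (b).

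\begin{defn}
An {\bf approximate equation} for $u$ is an element $\Phi\in\calo_E(U)$ such
that $\ord\Phi^{[1]}=0$ and $\ord\Phi(u)$ is beyond $\Delta(u)$.
\end{defn}

If $\Phi=F(e,U)$ is an approximate equation, then $F$ has no constant term,
because $\ord\Phi(u)>0$. The linear part of $F(0,U)$ is $L(D)U$ for a nonzero
symbol $L$, which depends only on $\Phi$. We call $L$ the
{\bf indicial function} of $\Phi$ and write $\rho(\Phi)=\rho(L)$. Let $r(u)$
be the least value of $\rho(\Phi)$, where $\Phi$ runs over the approximate
equations for all magnifications of $u$. If there are none, let
$r(u)=\infty$.

\begin{lemma}
\label{lem:mag}
Let $\Phi$ be an approximate equation for $u$, with indicial function $L$. Let
$b=(a,\gamma)$ be a ball of $u$ with $\gamma>0$. Then $t^{-\gamma}\Phi_b$ is an
approximate equation for $u_b$, and it has the form $F'(e',U)$ with
\[
F'(0,U)=L(\chi(\gamma)\oplus D)\,U.
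\]
If the zeros of $L$ in $\chi(\Gamma_{>0})$ are the $\chi(\nu_i)$, then those of
the new indicial function are the $\chi(\nu_i-\gamma)$ with $\nu_i>\gamma$.
\end{lemma}

\begin{proof}
Both $\Phi(u)$ and $\Phi(u)-\Phi(a)$ have order greater than $\gamma$, the
latter by Lemma~\ref{lem:calc}.4. So $\Phi_b^{[0]}=\Phi(a)$ has order greater
than $\gamma$. By parts 1 and 2 of that lemma, $\Phi_b^{[1]}$ has order
$\gamma$ and leading coefficient $L(\chi(\gamma)\oplus D)U$, while the rest of
$\Phi_b$ has order at least $2\gamma$. Thus $\ord\Phi_b=\gamma$. Condition (c)
gives $t^{-\gamma}\Phi_b=F'(e',U)$, and Lemma~\ref{lem:zero}, applied to
$F'-L(\chi(\gamma)\oplus D)U$, identifies $F'(0,U)$. Finally,
$t^{-\gamma}\Phi_b(u_b)=t^{-\gamma}\Phi(u)$ has order beyond $\Delta(u_b)$
by~(i).
\end{proof}

The next lemma says that a reduced operator has constant order on a small
enough ball.

\begin{lemma}
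\label{lem:key}
Let $u'$ be a magnification of $u$, and let $\Psi\in\calo_E(U,V)$ be nonzero
and $r(u)$-reduced. Then $d(\Psi_b)=0$ for some ball $b$ of $u'$.
\end{lemma}

\begin{proof}
Every $\Psi_b$ is nonzero, by Lemma~\ref{lem:calc}. Choose $b$ so that
$d=d(\Psi_b)$ is as small as possible, and suppose that $d\geq1$. Replace $u'$
by $u'_b$ and $\Psi$ by $t^{-\ord\Psi_b}\Psi_b$. Now $\ord\Psi=0$ and
$d(\Psi)=d$. By (i), $d(\Psi_b)\geq d$ for every ball $b$ of $u'$.

Let $b=(a,\gamma)$ be any ball of $u'$. By parts 1 and 2 of
Lemma~\ref{lem:calc}, $\Psi_b^{[d]}$ has order $d\gamma$, and the sum of the
parts of higher degree has order at least $d\gamma$. If $\Psi_b^{[d-1]}$ had
order at most $d\gamma$, then the order of $\Psi_b$ would be attained in a
degree less than $d$. Therefore $\ord\Psi_b^{[d-1]}>d\gamma$. By
Lemma~\ref{lem:calc}.2 this means that
\begin{equation}
\ord(\Psi^a)^{[d-1]}>\gamma.
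\label{eq:small}
\end{equation}

Write $\Psi=F(e,U,V)$. By Lemma~\ref{lem:zero}, $F(0,U,V)$ has a nonzero
symbol $\varphi$ with exactly $d$ slots filled by $U$. Since $\chi(\NN_+)$ is
infinite, we can substitute elements of $\chi(\NN_+)$ for all the variables of
$\varphi$, except that of one $U$-slot, and obtain a nonzero function. Apply
the corresponding derivatives $\partial_n$ to $\Psi$, of which $d-1$ are with
respect to $U$, and then set $V=0$. The result is an $r(u)$-reduced element
$\Theta\in\calo_E(U)$ with $\ord\Theta^{[1]}=0$.

For every ball $(a,\gamma)$ of $u'$, Lemma~\ref{lem:calc}.3
and~(\ref{eq:small}) give
\[
\ord\Theta(a)\geq\ord(\Psi^a)^{[d-1]}>\gamma.
\]
Hence $\ord\Theta(u')>\gamma$ by Lemma~\ref{lem:calc}.4. So $\Theta$ is an
approximate equation for $u'$, and $r(u)$ must be finite. But then the
indicial function of $\Theta$ is a nonzero polynomial of degree less than
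$r(u)$. Thus $\rho(\Theta)<r(u)$, which contradicts the definition of $r(u)$.
\end{proof}

When $r(u)$ is finite, we can pass to an exact equation.

\begin{lemma}
\label{lem:exact}
If $r=r(u)$ is finite, then there are an element $v\in\fM\setminus E$ with
$r(v)=r$ and an approximate equation $\Phi$ for $v$ with $\rho(\Phi)=r$ and
$\Phi(v)=0$.
\end{lemma}

\begin{proof}
Replace $u$ by a magnification which has an approximate equation $\Phi$ with
$\rho(\Phi)=r$. By (i) this does not change $r(u)$. Let $L$ be the indicial
function, with zeros $\chi(\nu_1),\ldots,\chi(\nu_r)$ in $\chi(\Gamma_{>0})$.
Every $\nu_i$ is beyond $\Delta(u)$. Otherwise Lemma~\ref{lem:mag}, applied to
a ball with $\gamma=\nu_i$, would give an approximate equation with a smaller
value of $\rho$.

For $f=\sum f_nt^n\in\fm$, the series $\Phi_{(m)}(f)$ has no constant term. By
Lemma~\ref{lem:calc}.4, its coefficient of $t^n$ is $L_{(m)}(\chi(n))f_n$ plus
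a function of $f_1,\ldots,f_{n-1}$. Choose the $f_n$ in succession, so as to
make this coefficient vanish when $L_{(m)}(\chi(n))\neq0$, and taking $f_n=0$
otherwise. By Lemma~\ref{lem:fac}, for almost all $m$ the exceptional $n$ are
the $\nu_{i,m}$. We obtain $v\in\fM$ with
\[
\Phi(v)=\sum_i c_it^{\nu_i},\qquad c_i\in\kappa.
\]
The right side lies in $E$, and its order is beyond $\Delta(u)$. Subtract it
from $\Phi$. Then $\Phi$ is still an approximate equation for $u$ with
indicial function $L$, and now $\Phi(v)=0$.

Suppose that $\mu=\ord(u-v)$ lies in $\Delta(u)$. Then $L(\chi(\mu))\neq0$, so
$\Phi(u)=\Phi(u)-\Phi(v)$ has order $\mu$ by Lemma~\ref{lem:calc}.4. This is
impossible. Hence $\ord(u-v)$ is beyond $\Delta(u)$, and
$\ord(v-a)=\ord(u-a)$ for all $a\in E$. So $v\notin E$, and $v$ has the same
balls as $u$. For each ball $b$, the order of $u_b-v_b$ is beyond
$\Delta(u_b)$ by (i), and so $\Delta(v_b)=\Delta(u_b)$ in the same way. By
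Lemma~\ref{lem:calc}.4, $u_b$ and $v_b$ have the same approximate equations.
Therefore $r(v)=r$.
\end{proof}

\subsection{Enlarging a full set}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
Each condition in Definition~\ref{def:full} involves only finitely many
elements of $E$ at a time. So the union of a nonempty chain of full sets is
full. By Lemma~\ref{lem:start} and Zorn's lemma, there is a maximal full set
$E$. Suppose that $E\neq\fM$, choose $u\notin E$, and let $r=r(u)$. If $r$ is
finite, then by Lemma~\ref{lem:exact} we may assume that $\Phi(u)=0$ for an
approximate equation $\Phi$ with $\rho(\Phi)=r$.

Let $E'$ be the set of all $F(e,u_b)$, where $F$ is a uniform series without
constant term, $e$ is a tuple from $E$, and $b$ is a ball of $u$. It contains
$E$ and $u$. By (ii), any finitely many elements of $E'$ can be expressed with
the same ball $b=(a,\gamma)$, and we may take $\gamma>0$. Hence $E'$ satisfies
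(a) and (b). We reach a contradiction by showing that it satisfies (c).

A nonzero element of $\calo_{E'}(V)$ has the form $F(e,u_b,V)$, with $e$ from
$E$ and with $\gamma>0$. We claim that $F$ can be taken to be $r$-reduced. For
$r=\infty$ there is nothing to prove. For finite $r$, Lemma~\ref{lem:mag}
gives an equation $F'(e',u_b)=0$ with $e'$ from $E$, where $F'(0,U)=L'(D)U$
and $\rho(L')\leq r$. Factor $L'=L^+L^-$ as in Lemma~\ref{lem:fac}, and apply
$L^-(D)^{-1}$ to $F'$. The equation becomes
\[
L^+(D)u_b=G(e',u_b),
\]
where $G$ is a uniform series with $G(0,U)=0$. The claim follows from
Lemma~\ref{lem:div}, applied to the combined tuple $(e,e')$.

Thus $\Psi=F(e,U,V)$ is a nonzero $r$-reduced element of $\calo_E(U,V)$. By
Lemma~\ref{lem:key}, there is a ball $b'$ of $u_b$ with $d(\Psi_{b'})=0$. Let
$w=\ord\Psi_{b'}$. Since $E$ is full,
\[
t^{-w}\Psi_{b'}=H(e'',U,V)
\]
for a uniform series $H$ and a tuple $e''$ from $E$. The part of degree $0$ in
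$U$ has order $0$, so $H(0,0,V)\neq0$ by Lemma~\ref{lem:zero}. Substituting
$(u_b)_{b'}$ for $U$, we get
\[
F(e,u_b,V)=t^w\,H\big(e'',(u_b)_{b'},V\big).
\]
By (i), $(u_b)_{b'}\in E'$. So the last factor lies in $\calo_{E'}(V)$, and it
has order $0$ by Lemma~\ref{lem:zero}. This is condition (c) for $E'$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Relation to Baxter algebras and to the theorem of Ritt and
Raudenbush}
\label{sec:app}

\subsection{Free Baxter algebras}

A {\bf Baxter algebra of weight} $\lambda\in K$ is a commutative $K$-algebra
with identity and with a $K$-linear operator $P$ satisfying~(\ref{eq:bax}). A
{\bf Baxter ideal} is an ideal stable under $P$. We use the following theorem
of Guo and Keigher~\cite[Theorem~4.1]{GK}. For a commutative $K$-algebra $A$,
the module $\sha_K(A)=\bigoplus_{k\geq0}A^{\otimes(k+1)}$, with the augmented
mixable shuffle product and the operator $x\mapsto1\otimes x$, is the free
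Baxter algebra of weight $\lambda$ on $A$. The Baxter homomorphism which
extends an algebra homomorphism $\phi$ on $A$ is
\begin{equation}
a_0\otimes\cdots\otimes a_k\mapsto
\phi(a_0)P\big(\phi(a_1)P(\cdots P(\phi(a_k))\cdots)\big).
\label{eq:ev}
\end{equation}

For each field extension $K'$ of $K$ we define a Baxter algebra $R(K')$ of
weight $\lambda$. It is a domain and contains $K'[[t]]$.

If $\lambda=0$, let $R(K')=K'[[t]]$ with $P=\int_0^t$.

If $\lambda\neq0$, fix $q$ as in the multiplicative case. Let
$R(K')=K'[[t]][\ell]$, with the automorphism $\sigma$ given by $t\mapsto qt$
and $\ell\mapsto\ell+1$. On $K'[\ell]$ the map $\sigma-1$ is surjective with
kernel $K'$. For $f\in tK'[[t]]$ we have
\begin{equation}
(\sigma-1)(\ell^if)=\ell^i(D-1)f+\sum_{j<i}\binom{i}{j}\ell^jDf,
\label{eq:tri}
\end{equation}
so $\sigma-1$ is bijective on $tK'[[t]][\ell]$. For $g\in R(K')$, let $P(g)$
be the unique element which vanishes at $t=\ell=0$ and satisfies
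$(\sigma-1)P(g)=\lambda g$. Both sides of~(\ref{eq:bax}) vanish at $t=\ell=0$
and have the same image under $\sigma-1$, so $P$ is a Baxter operator. It is
the $q$-analogue of the integral, with $P(t^n)=\lambda t^n/(q^n-1)$ for
$n\geq1$.

Let $B$ be a $K$-subalgebra of $K[[t]]$, and put
$\sha=\sha_K(B[y_1,\ldots,y_n])$. For $B=K$ this is the free Baxter algebra on
$n$ generators. Each $y\in K'[[t]]^n$ gives a Baxter homomorphism
$\ev_y:\sha\to R(K')$.

\begin{theorem}
\label{thm:bax}
Let $\lambda$ be arbitrary. Every subset $\Sigma\subseteq\sha$ has a finite
subset $\Sigma_0$ with the following property. For every field extension $K'$
of $K$, every $y\in K'[[t]]^n$ and every $N\in\NN$,
\[
\ev_y(\Sigma_0)\subseteq t^NR(K')\quad\text{implies}\quad
\ev_y(\Sigma)\subseteq t^NR(K').
\]
In particular, $\Sigma_0$ and $\Sigma$ have the same power series solutions.
\end{theorem}

\begin{proof}
Let $\Omega$ be an algebraically closed field of infinite transcendence degree
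over $K$. The coefficients of any $y$ generate an extension of $K$ which
embeds in $\Omega$. So it is enough to treat $K'=\Omega$. We use Volterra
series over $\Omega$, in the additive case if $\lambda=0$ and in the
multiplicative case otherwise.

We claim that for each $x\in\sha$ there are finitely many Volterra series with
parameters $F_{x,i}$ such that
\[
\ev_y(x)=\sum_i\ell^i\,F_{x,i}\big(y(0);\,t,\,y-y(0)\big)
\]
for all $y$. Only $i=0$ occurs when $\lambda=0$. Functions of $y$ of this form
make up a ring, which contains $B[y_1,\ldots,y_n]$. By~(\ref{eq:ev}) it
suffices to check that this ring is stable under $P$. For $\lambda=0$ this
follows from~(\ref{eq:int}). For $\lambda\neq0$, split a series into its
constant term $c$, which is a polynomial in the parameters, and the remaining
part $f$. We have $P(c\ell^i)=cP(\ell^i)$ with $P(\ell^i)\in K[\ell]$. By
(\ref{eq:tri}) and induction on $i$,
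\[
P(\ell^if)=\sum_{j\leq i}\ell^j\psi_{ij}(D)f,\qquad
\psi_{ij}\in K[s,(s-1)^{-1}]\subseteq S_1.
\]
This proves the claim.

Now apply Theorem~\ref{thm:main} to the set of all $F_{x,i}$ with
$x\in\Sigma$, and let $\Sigma_0$ consist of the finitely many $x$ that are
needed.
\end{proof}

For $\Sigma\subseteq\sha$, let $\{\Sigma\}$ be the intersection of all the
kernels $\ker\ev_y$ which contain $\Sigma$, where $y$ ranges over all
extension fields. It is a radical Baxter ideal, made up of the equations that
follow from $\Sigma$ for power series. Call an ideal $I$ {\bf perfect} if
$I=\{I\}$.

\begin{coro}
\label{co:acc}
\begin{enumerate}
\item Every perfect ideal of $\sha$ equals $\{\Sigma_0\}$ for a finite set
$\Sigma_0$.
\item The perfect ideals of $\sha$ satisfy the ascending chain condition.
\item Every perfect ideal is a finite intersection of prime perfect ideals.
An irredundant representation of this kind is unique.
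\end{enumerate}
\end{coro}

\begin{proof}
Part 1 is Theorem~\ref{thm:bax} applied to the ideal, and part 2 is the same
theorem applied to the union of a chain.

For part 3, suppose that some perfect ideal is not such an intersection, and
let $I$ be a maximal one. It is proper and not prime, so $fg\in I$ for some
$f,g\notin I$. Since each $R(K')$ is a domain, every solution of $I$ is a
solution of $f$ or of $g$. Hence $I=\{I\cup\{f\}\}\cap\{I\cup\{g\}\}$ is the
intersection of two larger perfect ideals, a contradiction. The primes in an
irredundant representation are the minimal primes over the ideal, which gives
uniqueness.
\end{proof}

\subsection{General kernels and substitutions}

An {\bf integral expression} in $y_1,\ldots,y_n$ is a map
$K[[t]]^n\to K[[t]]$ obtained from the $y_i$ and the elements of $K[[t]]$ by
finitely many of the following steps.
\begin{enumerate}
\item Form a sum or a product, or pass from $f$ to $f(0)$ or to $t\,df/dt$.
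\item From a tuple $f=(f_1,\ldots,f_h)$ of expressions which vanish
identically at $t=0$, and formal power series $g$ and $k$ over $K$, form
\[
g(t,f(t)),\qquad \int_0^t k\big(t,x,f(t),f(x)\big)\,dx,
\qquad\text{or}\qquad f_1\big(t+tf_2(t)\big).
\]
\end{enumerate}
Since $f=f(0)+(f-f(0))$, an integral operator with any kernel in $K[[t,x]]$
may be applied to any expression. The kernel need not be separable.

\begin{theorem}
\label{thm:volt}
Every set $\Sigma$ of integral expressions in $y_1,\ldots,y_n$ has a finite
subset $\Sigma_0$ such that
\[
\min_{F\in\Sigma_0}\ord F(y)=\min_{F\in\Sigma}\ord F(y)
\qquad\text{for all } y\in K[[t]]^n.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} in the additive case, it is enough to show that
every expression has the form $F(y(0);t,y-y(0))$ for a Volterra series $F$
with parameters. The steps in part 1, and substitution into $g$, clearly
preserve this form. For the integral, expand $k$ into monomials and
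use~(\ref{eq:int}) on each of them. For the last step, the binomial theorem
gives
\[
f_1(t+tf_2)=\sum_{j\geq0}f_2^{\,j}\binom{D}{j}f_1.
\]
In both sums each degree receives finitely many contributions.
\end{proof}

For $K=\RR$ or $\mathbb{C}$ and convergent data, $\Sigma_0$ and $\Sigma$
therefore have the same analytic solutions near $t=0$.

Theorem~\ref{thm:volt} contains the Ritt--Raudenbush theorem for ordinary
differential polynomials over $K$. A differential polynomial becomes an
integral expression after multiplication by a power of $t$. A prime
differential ideal is the ideal of the Taylor series of its generic zero, and
the coefficients of that series can be taken in the field $\Omega$ used above.
Since a radical differential ideal is an intersection of prime ones, the
chain condition follows by applying the theorem over $\Omega$.

The theorem also applies to equations under composition. A group is
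{\bf equationally Noetherian}~\cite{BMR} if every system of equations in
finitely many unknowns, with coefficients in the group, has the same solutions
as one of its finite subsystems.

\begin{coro}
The group $t+t^2K[[t]]$ of formal diffeomorphisms tangent to the identity is
equationally Noetherian.
\end{coro}

\begin{proof}
Write each unknown, and separately its inverse, as $t+tf$ with $f\in\fm$. The
composite of $t+tf_1$ and $t+tf_2$ is
\[
t+t\big(f_2+(1+f_2)\,f_1(t+tf_2)\big).
\]
So each equation in $n$ group elements is the vanishing of an integral
expression in $2n$ series. Apply Theorem~\ref{thm:volt}, and restrict to those
$2n$-tuples which represent $n$ group elements and their inverses.
\end{proof}

\section{The limits of the basis theorem}
\label{sec:ex}

Each example below shows that one feature of our setting cannot be dropped.

\medskip
\noindent{\bf Abstract prime ideals.}
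Corollary~\ref{co:acc} does not extend to all prime Baxter ideals. Let
$C=K[c_1,c_2,\ldots]$ and $c_0=1$. Let $\theta:C[t,x]\to C[t]$ be the
$C[t]$-linear map with $\theta(x^j)=c_j$, and put $P(f)=\int_0^t\theta(f)$.
Since $P$ takes values in $C[t]$, integration by parts shows that it is a
Baxter operator of weight $0$ on $C[t,x]$. The ideals $(c_1,\ldots,c_N)$ are
prime Baxter ideals. Their inverse images in $\sha_K(K[x])$ form a strictly
increasing chain, because $P(x^j)$ maps to $c_jt$.

\medskip
\noindent{\bf Smooth functions and sequences.}
Consider the system
\[
y_2\,P\big(P(1)^k\,y_1\big)=0,\qquad k\in\NN.
\]
In $C^\infty(\RR)$ with $P=\int_0^t$, let $y_1$ be the $N$-th derivative of a
nonnegative bump function supported in $(0,1)$, and let $y_2$ be a bump
function supported in $(1,2)$. The equations hold for $k<N$ and fail for
$k=N$. The same happens for sequences with the weight one operator
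$(Pf)(n)=\sum_{j<n}f(j)$. There one takes $y_1(n)=(-1)^n\binom{N}{n}$ and lets
$y_2$ be the indicator function of $N+1$. In neither algebra does a finite
subsystem suffice.

\medskip
\noindent{\bf The derivative.}
Although $t\,d/dt$ is allowed in Theorem~\ref{thm:volt}, the operator $d/dt$
cannot be used under the integral sign. The equation
$y^{(k)}=\int_0^t y^{(k+1)}$ says that $y^{(k)}(0)=0$. The series $t^N$
satisfies it for $k<N$ but not for $k=N$. So the analogue of
Theorem~\ref{thm:bax} for free integro-differential algebras is false.

\medskip
\noindent{\bf Positive characteristic.}
In characteristic $p$ the place of $K[[t]]$ is taken by the ring of Hurwitz
series $\sum a_ne_n$, where $e_ie_j=\binom{i+j}{i}e_{i+j}$ and
$P(e_n)=e_{n+1}$. Consider the equations $P^{p^k}(1)\,y=0$ for $k\in\NN$. By
Lucas' theorem, $y=e_{p^N-1}$ satisfies them for $k<N$ but not for $k=N$.

\end{document}
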